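\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\net}{\mathcal N}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}

\title{4-Block Integer Programming in Time Singly Exponential\\ in the Number of Global Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 4-block integer program falls apart into small independent blocks once $p$ global variables and a few global constraints are removed. Kouteck\'y, Lassota, and Ligthart [arXiv 2609.26746] recently proved that these programs are fixed-parameter tractable. When the other parameters are fixed, their running time bound grows like $2^{\O(p^2\log p)}$. We reduce this to $2^{\O(p)}$, which is optimal unless $\mathrm{FPT}=\mathrm{W}[1]$. No generality is lost: our algorithm is deterministic, takes near-linear time in the number of local variables, allows arbitrary coefficients in the global columns, and minimizes any separable convex function given by a comparison oracle.

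The main step is an algorithm that minimizes a discrete convic function of $p$ integer variables in time $2^{\O(p)}$, up to logarithmic factors, using only comparisons between integer points. It combines a cutting step with a backtracking search guided by Luo's recent interpolation theorem. We apply it to $n$-fold value functions, which we show to be convex extensible with a period that does not depend on the dimension.
\end{abstract}

\section{Introduction}

An integer program (IP) with objective $f$ asks for
\begin{equation}\label{eq:ip}
\min\{f(x)\mid Ax=b,\ l\le x\le u,\ x\text{ integral}\},
\end{equation}
where $A$, $b$, $l$, and $u$ are integral. The problem is NP-hard, so much of its theory concerns classes of instances that can be solved quickly.

One such class consists of the IPs with a small number $p$ of variables. Lenstra~\cite{Lenstra} solved them in polynomial time for fixed $p$. Kannan~\cite{Kannan} brought the dependence on $p$ to $p^{\O(p)}$, and Reis and Rothvoss~\cite{RR} to $(\log p)^{\O(p)}$. Very recently, Luo~\cite{Luo} reached $2^{\O(p)}$ with a deterministic algorithm. He also reports concurrent randomized algorithms by Letwin, Reis, and Rothvoss.

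Another class consists of the IPs with many variables that are arranged in blocks. Two central patterns are
\begin{equation}\label{eq:matrices}
A_{\text{$n$-fold}}=\begin{bmatrix}B_1&\cdots&B_n\\ D_1&&\\ &\ddots&\\ &&D_n\end{bmatrix},
\qquad
A_{\text{4-block}}=\begin{bmatrix}A_0&B_1&\cdots&B_n\\ C_1&D_1&&\\ \vdots&&\ddots&\\ C_n&&&D_n\end{bmatrix}.
\end{equation}
Whether 4-block IPs are fixed-parameter tractable (FPT) was open for many years. It was settled by Kouteck\'y, Lassota, and Ligthart~\cite{KLL} and, independently, by Jansen, Ohnesorge, and Wambsganz~\cite{JOW}.

The second class contains the first, because every inequality on the $p$ variables of the first block column can be written as a block with one slack variable. Yet the bounds of~\cite{KLL,JOW} carry a factor $2^{\O(p^2\log p)}$. In this paper, we show that 4-block IPs admit the same singly exponential dependence on $p$ as IPs with $p$ variables.

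\subsection*{Our contribution}

In a \emph{4-block matrix}, the blocks $A_0\in\Z^{r\times p}$ and $C_i\in\Z^{s\times p}$ in~\eqref{eq:matrices} are arbitrary, while $B_i\in\Z^{r\times t}$ and $D_i\in\Z^{s\times t}$ have entries of absolute value at most $\Delta$. In an \emph{$n$-fold matrix}, we also allow the blocks to have different widths. All parameters and all logarithms are taken to be at least $1$. The main theorem of~\cite{KLL} solves 4-block IPs with separable convex objectives in time
\begin{equation}\label{eq:old}
2^{\O((r+s)\Delta)^{r(r+s)}\cdot p+p^2\log p}\cdot tn\log^{\O(1)}(tn)\cdot\log^{\O(1)}\|u-l\|_\infty .
\end{equation}
It guesses the residues of the global variables and then minimizes a convex extensible function of these variables. Here, a function is \emph{convex extensible} on a set if it agrees there with a convex function. Both steps cost more than $2^{\O(p)}$, and we replace both.

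The more expensive step is the minimization, which uses the algorithm of Veselov, Gribanov, Zolotykh, and Chirkov~\cite{VGZC}. That algorithm applies to \emph{discrete convic} functions. These are the functions $F$ on a discrete set $X\subseteq\R^p$ such that, for all $y,z\in X$,
\begin{equation}\label{eq:convic}
z\in y+\cone\{y-x: x\in X,\ F(x)\le F(y)\}\quad\Longrightarrow\quad F(z)\ge F(y).
\end{equation}
Convex extensible functions are discrete convic. Our main technical result lowers the factor $2^{\O(p^2\log p)}$ of~\cite{VGZC} to $2^{\O(p)}$.

\begin{theorem}\label{thm:convic}
Let $F$ be a discrete convic function on the integer points of a box contained in $[-\rho,\rho]^p$, given by a comparison oracle. A minimizer of $F$ can be found deterministically with $2^{\O(p)}\log\rho$ comparisons and $2^{\O(p)}\log^{\O(1)}\rho$ bit operations.
\end{theorem}

This does not follow by calling a singly exponential IP algorithm. Such an algorithm needs explicit inequalities or a separation oracle, and a comparison between integer points supplies neither.The guessing step of~\cite{KLL} uses a modulus proportional to $p$, which costs a factor $p^{\Theta(p)}$. The next lemma removes it. A \emph{value function} of a matrix $A$ with $m$ rows is a map $h(b)=\min\{f(x)\mid Ax=b,\ x\text{ integral}\}$ on $\Z^m$. Here $f$ is \emph{separable convex}, that is, a sum of convex functions $f_j(x_j)$, which may take the value $\infty$.

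\begin{lemma}\label{lem:period}
For all $r,s,\Delta$ there is an explicit integer $M=2^{\O((r+s)\Delta)^{r(s+1)}}$ such that every finite value function $h\colon\Z^m\to\R$ of an $n$-fold matrix is convex extensible on $b+M\Z^m$ for all $b\in\Z^m$.
\end{lemma}

Together, these results give our main theorem. As in~\cite{KLL}, time counts arithmetic operations and oracle calls.

\begin{theorem}\label{thm:main}
Let $A$ be a 4-block matrix, let $l,u\in\Z^{p+tn}$, and let $f\colon\R^{p+tn}\to\R$ be a separable convex function given by a comparison oracle on $\Z^{p+tn}$. A deterministic algorithm finds an optimal solution of~\eqref{eq:ip}, or reports infeasibility, in time
\[
2^{\O((r+s)\Delta)^{r(s+1)}\cdot p}\cdot tn\log^{\O(1)}(tn)\cdot\log^{\O(1)}\|u-l\|_\infty .
\]
\end{theorem}

Compared with~\eqref{eq:old}, the term $p^2\log p$ has disappeared, and the exponent $r(r+s)$ has dropped to $r(s+1)$. The dependence on $p$ is now best possible: already for $r=s=t=\Delta=1$, time $2^{o(p)}n^{\O(1)}$ would imply $\mathrm{FPT}=\mathrm{W}[1]$. If $t$ is also a parameter, the cost per global variable can moreover be made independent of $r$. These statements, and extensions to bounded treedepth, are in Section~\ref{sec:other}.

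Theorem~\ref{thm:main} contains singly exponential integer programming as a special case, and our proof builds on Luo's preprint~\cite{Luo}. The results we take from it are stated as Lemmas~\ref{lem:ip} and~\ref{lem:luo}.

\subsection*{Related work}

Hemmecke, K\"oppe, and Weismantel~\cite{HKW} introduced 4-block IPs and solved them in polynomial time for fixed blocks. Faster algorithms of this kind followed, most recently by Lassota and Ligthart~\cite{LL}. Guessing residues of the global variables goes back to Cslovjecsek et al.~\cite{CKLPP} and was developed further by Eisenbrand and Rothvoss~\cite{ER}. Ligthart~\cite{Ligthart} turned it into the value function framework that~\cite{KLL,JOW} and we use. He also proved convex extensibility on $b+M\Z^m$ for a period $M$ that depends on the number $m$ of rows. The conformal exchanges in our proof of Lemma~\ref{lem:period} follow his.

Cutting with function values alone is a classical technique in continuous optimization~\cite{NY}. Dadush, Eisenbrand, and Rothvoss~\cite{DER} use the residue of an optimal solution to gain access to a finer lattice. We do the same, with a constant modulus.

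The score that guides our search is due to Luo~\cite{Luo}. So are its convexity, the use of Lagrange interpolation to compare it with the scores of slices, and the idea of adding points until it stops growing. Luo bounds his search tree by handing polynomial relations down to the subproblems. Our subproblems instead hand sets of points up to their parent, which may then abandon its branching direction. To keep such restarts cheap, we try small budgets first, an idea related to Parys's algorithm for parity games~\cite{Parys}.

\section{Convex extensibility of $n$-fold value functions}

We prove Lemma~\ref{lem:period} by constructing a subgradient one coordinate at a time. Write $g\sqsubseteq x$ if $g_jx_j\ge0$ and $|g_j|\le|x_j|$ for all $j$. The \emph{Graver elements} of a matrix are its $\sqsubseteq$-minimal nonzero integer kernel vectors. Every integer kernel vector $x$ is a sum of Graver elements $g\sqsubseteq x$. For separable convex $f$, we have
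\begin{equation}\label{eq:exchange}
f(x+\delta)+f(x'-\delta)\le f(x)+f(x')\qquad\text{whenever }\delta\sqsubseteq x'-x .
\end{equation}

A \emph{row forest} of $A$ is a rooted forest on the rows of $A$ such that the support of each column lies on a root-to-leaf path. Roots have depth $1$. Let $A_{>k}$ be the submatrix whose rows are the proper descendants of row $k$. If there are none, its Graver elements are the signed unit vectors.

\begin{lemma}\label{lem:forest}
Let $A$ be an integer matrix with $m$ rows and a row forest of depth $d$. Let $\kappa\in\Z_{\ge1}$ satisfy $\|Ag\|_\infty\le\kappa$ for every row $k$ and every Graver element $g$ of $A_{>k}$. Put $q=(2\kappa+1)^d\lcm(1,\dots,\kappa)$ and $M=q^d=2^{\O(d^2\kappa)}$. Then every finite value function $h$ of $A$ is convex extensible on $b+M\Z^m$ for all $b\in\Z^m$.
\end{lemma}

\begin{proof}
Number the rows so that ancestors precede descendants. For a row $k$ of depth $j$, put $M_k=q^j$. Let $\Lambda_k$ be the lattice generated by $M_1e_1,\dots,M_ke_k$, so that $\Lambda_m\supseteq M\Z^m$. We claim:
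\begin{equation}\label{eq:half}
\text{if $x$ is integral and }Ax\in\Lambda_{k-1}+2M_ke_k,\text{ then some integral }\delta\sqsubseteq x\text{ has }A\delta\in\Lambda_{k-1}+M_ke_k .
\end{equation}
Indeed, $A_{>k}x=0$, so $x$ is a sum of Graver elements $g\sqsubseteq x$ of $A_{>k}$. Keep those with $(Ag)_k>0$. Their values $(Ag)_k$ sum to at least $2M_k$. By minimality, each kept $g$ is either a signed unit vector or supported on nonzero columns of $A_{>k}$. In both cases, every column in its support is nonzero in row $k$ or in a descendant of $k$. Hence $Ag$ is supported on $k$ and its ancestors, and there are at most $T=(2\kappa+1)^d$ possible vectors $Ag$.

Sort the kept elements into classes according to $Ag$. In each class, form as many disjoint bundles of $q^{j-1}\lcm(1,\dots,\kappa)/(Ag)_k$ elements as possible, where $j$ is the depth of $k$. A bundle contributes $M_k/T$ to row $k$ and a multiple of $q^{j-1}$ to each ancestor of $k$. The elements left over contribute less than $T\cdot M_k/T=M_k$ to row $k$. So there are at least $T$ bundles, and the sum $\delta$ of $T$ of them proves~\eqref{eq:half}.

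Now fix $b$. We show by induction on $k$ that some $\pi\in\R^m$, supported on the first $k$ coordinates, satisfies $h(b+z)\ge h(b)+\pi^\top z$ for all $z\in\Lambda_k$. This is trivial for $k=0$. Given $\pi$ for $k-1$, define for $\zeta\in\Z$
\[
\varphi(\zeta)=\inf\{f(x)-\pi^\top(Ax-b)\mid Ax-b\in\Lambda_{k-1}+\zeta M_ke_k,\ x\text{ integral}\}.
\]
Then $\varphi<\infty$ and $\varphi(0)=h(b)$. If $x$ and $x'$ are admissible for $\zeta-1$ and $\zeta+1$, apply~\eqref{eq:half} to $x'-x$. Both $x+\delta$ and $x'-\delta$ are admissible for $\zeta$, so~\eqref{eq:exchange} gives
\[
2\varphi(\zeta)\le\varphi(\zeta-1)+\varphi(\zeta+1).
\]
A value $-\infty$ would spread to its neighbors and thus to $\varphi(0)$. So $\varphi$ is a finite convex sequence, and $\varphi(\zeta)\ge\varphi(0)+\zeta(\varphi(1)-\varphi(0))$ for all $\zeta$. Setting $\pi_k=(\varphi(1)-\varphi(0))/M_k$ completes the induction.

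Thus, on a translate of $M\Z^m$, the function $h$ has a tight affine minorant at every point. The supremum of these minorants is a convex extension.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:period}]
Arrange the $r$ global rows in a path, and attach to its end one path of $s$ rows for each block. This row forest has depth $r+s$. Up to zero rows, each $A_{>k}$ is an $n$-fold matrix with at most $r-1$ global rows. Eisenbrand, Hunkenschr\"oder, and Klein~\cite{EHK} show that its Graver elements have $\ell_1$-norm at most $\gamma(2(r-1)\Delta\gamma+1)^{r-1}$, where $\gamma=(2s\Delta+1)^s$. So Lemma~\ref{lem:forest} applies with $\kappa=(2r\Delta\gamma)^r$, and $(r+s)^2\kappa=\O((r+s)\Delta)^{r(s+1)}$.
\end{proof}

\section{Minimizing discrete convic functions}

This section proves Theorem~\ref{thm:convic}. We will guess the residue of a minimizer modulo $16$ and rescale. We then look for a point of $\Z^p$, but may query points of $\frac1{16}\Z^p$. We rely on the following algorithm throughout.

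\begin{lemma}[Theorem 1.1 in~\cite{Luo}]\label{lem:ip}
An integer linear program with $d$ variables and encoding length $\lambda$ can be solved deterministically in $2^{\O(d)}\lambda^{\O(1)}$ bit operations.
\end{lemma}

By repeated calls, we can list the integer points of a polytope one by one, list the values that a linear function takes on them, and find their affine hull.

Call a polytope $P\subseteq\R^d$ \emph{fat} if it meets all $2^d$ classes of $\Z^d$ modulo $2$, and \emph{thin} otherwise. Lemma~\ref{lem:ip} lets us test this. We cut fat polytopes and branch on thin ones.

\subsection{Cutting a fat polytope}

We start with two simple facts. First, \emph{every translate of a fat polytope $P$ contains an integer point} (compare~\cite{GMR}). Indeed, $\frac12\Z^d\subseteq\frac12P+\Z^d$. Iterating gives $2^{-k}\Z^d\subseteq(1-2^{-k})P+\Z^d$, and compactness gives $P+\Z^d=\R^d$. In particular, $\vol P\ge1$.

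Second, a discrete convic function satisfies
\begin{equation}\label{eq:quasi}
F(z)\le\max_iF(x_i)\qquad\text{for points $z\in\conv\{x_1,\dots,x_k\}$ of its domain.}
\end{equation}
Otherwise, write $z=\sum_i\lambda_ix_i$ as a convex combination with $\lambda_1>0$. Then $x_1=z+\sum_{i>1}\frac{\lambda_i}{\lambda_1}(z-x_i)$, and~\eqref{eq:convic} yields the contradiction $F(x_1)\ge F(z)$.

We also need Dadush's construction of thin lattice coverings.

\begin{lemma}[Dadush~\cite{Dadush}]\label{lem:cover}
Given a full-dimensional rational polytope $P\subseteq\R^d$ of encoding length $\lambda$, one can compute deterministically in time $2^{\O(d)}\lambda^{\O(1)}$ a point $o\in P$ and a lattice $\Lambda$ such that $K=(P-o)\cap(o-P)$ satisfies $K+\Lambda=\R^d$, and $\vol P\le2^{\O(d)}\det\Lambda$.
\end{lemma}

\begin{lemma}\label{lem:cut}
Let $P\subseteq[-\beta,\beta]^d$ be a fat rational polytope of encoding length $\lambda$, where $d\ge1$. Let $L=\frac1{16}\Z^d$, and let $F$ be discrete convic on $P\cap L$. With $2^{\O(d)}$ comparisons and in time $2^{\O(d)}\lambda^{\O(1)}$, one can find an inequality of encoding length $(d+\log\beta)^{\O(1)}$ such that:
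\begin{itemize}
\item it holds for every $y\in P\cap\Z^d$ that is strictly better than all queried points; and
\item it cuts off at least a $2^{-\O(d)}$ fraction of the volume of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $o,\Lambda,K$ from Lemma~\ref{lem:cover}. Put $P_0=P-o$, $\eta=\frac1{100}$, and $Q=2\eta K$. Note that $K=-K\subseteq P_0$ and $\vol K\ge\det\Lambda\ge2^{-\O(d)}\vol P$.

\emph{The net.} List the set $G=\eta\Lambda\cap(1+\eta)P_0$. Since $\eta K$ contains a fundamental domain of $\eta\Lambda$, we have $|G|\le\vol((1+2\eta)P_0)/\det(\eta\Lambda)=2^{\O(d)}$. Moreover, $P_0\subseteq G+\eta K\subseteq\conv G+\eta P_0$. Comparing support functions gives
\begin{equation}\label{eq:hull}
(1-\eta)P_0\subseteq\conv G .
\end{equation}
For each $g\in G$, choose a point of $L\cap P\cap(o+g+\eta K)$ if there is one, and choose it in $2L$ if possible. Let $\net$ be the set of chosen points, and sort it by $F$. These are all the comparisons we make. For every $x\in P\cap L$ there is a point
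\[
x^\circ\in\net\cap(x+Q),\qquad\text{with }x^\circ\in2L\text{ if }x\in2L .
\]

\emph{Anchors.} An \emph{anchor} is a point $a\in\net\cap2L$ with $a+5Q\subseteq P$. Its \emph{height} is the maximum of $F$ on $\net_a=\net\cap(a+5Q)$. Anchors have two properties.

\begin{enumerate}
\item[(i)] Every translate of $\frac{1-\eta}4P_0$ that lies in $P$ contains $a+5Q$ for some anchor $a$.

Since $\frac18+12\eta\le\frac{1-\eta}4$, the translate contains a translate of $\frac18P_0+6Q$. As $P$ is fat, every translate of $\frac18P_0$ meets $\frac18\Z^d=2L$. So the translate contains $x+6Q$ for some $x\in2L$, and we take $a=x^\circ$.

\item[(ii)] For every anchor $a$, the set $Z=L\cap(a+2Q)$ lies in $\conv\net_a$.

For $z\in Z$, the point $2z-a$ lies in $L\cap(a+4Q)\subseteq P$. Hence $x=(2z-a)^\circ$ lies in $\net_a$, and $2z-x$ lies in $L\cap(a+Q)\subseteq Z$. Since $z$ is the midpoint of $x$ and $2z-x$, it can be a vertex of $\conv(Z\cup\net_a)$ only if $z=x$. So all vertices belong to $\net_a$. (A vertex argument of this kind also underlies Lemma~1 of~\cite{KLL}.)
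\end{enumerate}

By (i), anchors exist. Fix an anchor $a$ of minimum height $\tau$, and let
\[
H=\conv\{x\in\net:F(x)<\tau\}.
\]

\emph{Locating better points.} Let $y\in P\cap\Z^d$ satisfy $F(y)<\min_{\net}F$. Both $y$ and $a$ lie in $2L$, so $x=(\frac{y+a}2)^\circ$ is defined. The point $z=2x-y$ lies in $L\cap(a+2Q)$, so $F(z)\le\tau$ by (ii) and~\eqref{eq:quasi}. If $F(x)\ge\tau$, then~\eqref{eq:convic} applied to $y=x+(x-z)$ would give $F(y)\ge F(x)$. Hence $x\in H$, and
\begin{equation}\label{eq:locate}
y\in2H-a+2Q .
\end{equation}
If $H$ is empty, there is no such $y$, and we output the inequality $0\le-1$.

\emph{The cut.} For $g\in G$, put $x_g=\frac12(a+o)+\frac14g$. Suppose that all $x_g$ lie in $H$. By~\eqref{eq:hull} and (i), $H$ then contains $a'+5Q$ for some anchor $a'$. By~\eqref{eq:quasi}, the height of $a'$ is less than $\tau$, a contradiction. So linear programming finds a point $x_g\notin H$.

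Let $(\nu,\nu_0)$ be a vertex that maximizes $\nu^\top x_g-\nu_0$ subject to $\|\nu\|_\infty\le1$ and $\nu^\top x\le\nu_0$ for all $x\in\net\cap H$. The maximum is positive. The constraints involve only points of $L\cap[-\beta,\beta]^d$, so we can scale $\nu$ to an integer vector of encoding length $(d+\log\beta)^{\O(1)}$. Let $k$ maximize $\nu^\top k$ over $Q$, and put $c=o+\frac12g+2k$. Every $y$ as in~\eqref{eq:locate} satisfies
\[
\nu^\top y\le2\nu^\top x_g-\nu^\top a+2\nu^\top k=\nu^\top c .
\]
We output $\nu^\top y\le\lfloor\nu^\top c\rfloor$. Since $\frac{1+\eta}2+4\eta+\frac14\le1$, the set $c+\frac14K$ lies in $P$. It is symmetric about $c$, so at least half of it is cut off.
\end{proof}

\subsection{Scores of point sets}

The flatness theorem would split a thin polytope into $d^{\O(1)}$ slices. Repeating this leads to a bound of $p^{\O(p)}$. To do better, we choose the slicing direction by means of Luo's score, which we now recall.

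Let $E$ be an affine space of dimension $d$. A \emph{pricing} $v$ of $E$ consists of a basis $1,\ell_1,\dots,\ell_d$ of the affine functions on $E$ and prices $v_1,\dots,v_d\in[0,1]$. The monomial $\ell_1^{\mu_1}\cdots\ell_d^{\mu_d}$ has \emph{cost} $v^\top\mu$. For a finite nonempty set $W\subseteq E$, let $N_{W,v}(c)$ be the dimension of the space of functions on $W$ spanned by the monomials of cost at most $c$. Define
\[
I_{W,v}(S)=\int_{-\infty}^SN_{W,v}(c)\,dc,\qquad S(v)=3d+\sum_{i=1}^d(3v_i+v_i^2),\qquad\sigma_W(v)=I_{W,v}(S(v)).
\]
We call $\sigma_W(v)$ the \emph{score}, and write $\Phi_E(W)$ for its minimum over all pricings of $E$. Adding points to $W$ decreases none of these quantities. If $d=0$, then $\Phi_E(W)=0$. Setting all prices to $1$ shows that
\begin{equation}\label{eq:maxscore}
\Phi_E(W)\le7d\tbinom{8d}d\le7d\cdot2^{8d}.
\end{equation}

\begin{lemma}[Theorems 5.1 and 4.6 in~\cite{Luo}; see also Section 2 there]\label{lem:luo}
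Let $d\ge1$, let $E=\R^d$, and let $W\subseteq\Z^d$ be finite and nonempty.
\begin{enumerate}
\item[(a)] If all prices are positive in a pricing of minimum score, then every translate of $\frac13\conv W$ contains an integer point.
\item[(b)] Given $\varepsilon>0$, a rational pricing $v$ with $\sigma_W(v)\le\Phi_E(W)+\varepsilon$ can be computed deterministically in time polynomial in $2^d$, $1/\varepsilon$, and the encoding length of $W$.
\end{enumerate}
\end{lemma}

The \emph{price} $v(\ell)$ of a nonconstant affine function $\ell$ is the largest $v_i$ such that $\ell_i$ occurs in the expansion of $\ell$. Constants have price $0$. The monomials of cost at most $c$ span the same space as all products of affine functions whose prices sum to at most $c$. Therefore, $N_{W,v}$ depends only on the map $\ell\mapsto v(\ell)$. So does $S(v)$, because the number of prices $v_i\le c$ is $\dim\{\ell:v(\ell)\le c\}-1$.

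The next lemma is Luo's convexity argument, with the factor $N$ kept explicit.

\begin{lemma}\label{lem:midpoint}
For any pricings $v,v'$ of $E$ there is a pricing $\bar v$ such that, for all $W$ and $\ell$,
\[
\sigma_W(\bar v)+\tfrac14\bigl(v(\ell)-v'(\ell)\bigr)^2N_{W,\bar v}(S(\bar v))\le\tfrac12\sigma_W(v)+\tfrac12\sigma_W(v').
\]
\end{lemma}

\begin{proof}
The spaces $\{\ell:v(\ell)\le c\}$ form a chain, and so do those for $v'$. Any two chains of subspaces have a common adapted basis. So we may assume that $v$ and $v'$ use the same basis. Put $\bar v=\frac12(v+v')$. Then
\[
S(\bar v)+\tfrac14\|v-v'\|_2^2=\tfrac12S(v)+\tfrac12S(v')\qquad\text{and}\qquad|v(\ell)-v'(\ell)|\le\|v-v'\|_2 .
\]
Choose monomials that are linearly independent on $W$ greedily, in order of $\bar v$-cost, up to cost $S(\bar v)$. This gives a set $\mathcal M$ of $N_{W,\bar v}(S(\bar v))$ exponent vectors with $\sigma_W(\bar v)=\sum_{\mu\in\mathcal M}(S(\bar v)-\bar v^\top\mu)$. At most $N_{W,v}(c)$ of them have $v$-cost at most $c$, so $\sigma_W(v)\ge\sum_{\mu\in\mathcal M}(S(v)-v^\top\mu)$. The same holds for $v'$. Averaging these two inequalities proves the lemma.
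\end{proof}

\begin{lemma}\label{lem:cheap}
Let $W$ be a nonempty set of integer points of a thin polytope $P\subseteq E=\R^d$. If $\sigma_W(v)\le\Phi_E(W)+\varepsilon$, then $\min_iv_i\le\sqrt{2\varepsilon}$.
\end{lemma}

\begin{proof}
Suppose that $P$ misses $a+2\Z^d$. Then $\frac12(P-a)$ has no integer point, and it contains a translate of $\frac13\conv W$. By Lemma~\ref{lem:luo}(a), a pricing $v'$ of minimum score has $v'(\ell)=0$ for some nonconstant $\ell$. Lemma~\ref{lem:midpoint} with $N\ge1$ gives $\frac14v(\ell)^2\le\frac12\varepsilon$.
\end{proof}

Conversely, a function $\ell$ cannot be cheap if many of its level sets have a large score. The second conclusion below will let us bound the number of restarts independently of the dimension.

\begin{lemma}\label{lem:refute}
Let $R>0$ and $w\in\Z_{\ge1}$. Let $E_1,\dots,E_w$ be affine subspaces of distinct level sets of a nonconstant affine function $\ell$ on $E$. Suppose that $W\subseteq E$ contains nonempty sets $W_i\subseteq E_i$ with $\Phi_{E_i}(W_i)\ge2R/w-2$. Then every pricing $v$ of $E$ with $\sigma_W(v)\le R$ satisfies
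\[
v(\ell)>1/w\qquad\text{and}\qquad N_{W,v}(S(v))\ge R/w^2 .
\]
\end{lemma}

\begin{proof}
Write $S=S(v)$. Some of the basis functions of $v$ restrict to a basis on $E_i$. With their prices, they form a pricing $v'$ of $E_i$ with $N_{W_i,v'}\le N_{W_i,v}$. Since $\dim E_i<\dim E$, we have $S(v')\le S-3$. As $N_{W_i,v}(c)\ge1$ for $c\ge0$, it follows that
\begin{equation}\label{eq:slice}
I_{W_i,v}(S-1)\ge\sigma_{W_i}(v')+2\ge2R/w .
\end{equation}
Let $c_i$ be the value of $\ell$ on $E_i$, and put $\theta=(w-1)v(\ell)$. The product $\prod_{j\ne i}(\ell-c_j)$ is a nonzero constant on $W_i$ and vanishes on the other $W_j$. Multiplying by it adds $\theta$ to the cost. Hence $N_{W,v}(c+\theta)\ge\sum_iN_{W_i,v}(c)$ for all $c$, and integration gives
\begin{equation}\label{eq:lagrange}
R\ge\sigma_W(v)\ge\sum_{i=1}^wI_{W_i,v}(S-\theta).
\end{equation}
If $v(\ell)\le1/w$, then $\theta\le1$, and~\eqref{eq:slice} makes the right-hand side at least $2R$. This proves the first claim. For the second, $\theta\le w$ gives
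\[
I_{W_i,v}(S-\theta)\ge I_{W_i,v}(S)-\theta N_{W_i,v}(S)\ge2R/w-wN_{W,v}(S).
\]
Substituting into~\eqref{eq:lagrange} yields $R\ge2R-w^2N_{W,v}(S)$.
\end{proof}

\subsection{Searching with budgets}

Let $F$ be discrete convic on the points of $\frac1{16}\Z^p$ in a box, and let $P$ be a rational polytope in this box. We always keep the best point queried so far, and we call $P$ \emph{settled} if no integer point of $P$ is strictly better. A nonempty set $W\subseteq P\cap\Z^p$ is an \emph{$R$-witness} for $P$ if $\Phi_E(W)\ge R-2$ for some affine space $E$ with $W\subseteq E\subseteq\aff P$. A single integer point is a $2$-witness.

If $E$ is spanned by integer points, we identify it with $\R^d$ so that $E\cap\Z^p$ becomes $\Z^d$. Points of $\frac1{16}\Z^d$ then correspond to points of $\frac1{16}\Z^p$, so they can be queried.

The procedure $\textsc{Search}(P,R)$ receives a \emph{budget} $R\ge2$ that is a power of two. It either settles $P$ or returns an $R$-witness for $P$.

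\begin{enumerate}
\item If $P$ has no integer point, return ``settled''. Otherwise, let $E=\aff(P\cap\Z^p)$ and replace $P$ by $P\cap E$. If $E$ is a point, query it and return ``settled''. If $P$ is fat in $E$, add the inequality from Lemma~\ref{lem:cut} to $P$ and repeat this step.
\item Now $P$ is thin in $E$. Let $W$ consist of one integer point of $P$, put $\varepsilon=1/(32R^3)$, and repeat the following \emph{round}.
\begin{enumerate}
\item Compute a pricing $v$ of $E$ with $\sigma_W(v)\le\Phi_E(W)+\varepsilon$, and let $\ell$ be the cheapest of its functions $\ell_1,\dots,\ell_d$. A \emph{slice} is a set $P\cap\{\ell=c\}$ that contains an integer point.
\item If there are at least $R$ slices, add one integer point from each of $R$ slices to $W$. The round \emph{fails at level $R$}; go to (d). Otherwise, mark all slices as open.
\item For $w=R/2,R/4,\dots,1$, call $\textsc{Search}(P',2R/w)$ on every open slice $P'$, and close the slices that are reported settled. If at least $w$ slices remain open, add their witnesses to $W$. The round then \emph{fails at level $w$}; go to (d).
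\item If the round did not fail, return ``settled''. If it failed at level $w$, and $17w^4$ rounds have now failed at this level, return $W$.
\end{enumerate}
\end{enumerate}

\begin{lemma}\label{lem:correct}
If $\textsc{Search}(P,R)$ returns ``settled'', then $P$ is settled. Otherwise, it returns an $R$-witness for $P$.
\end{lemma}

\begin{proof}
We use induction on $\dim P$. Step~1 discards no integer point that is better than all queried points, and a round that does not fail settles every slice. This proves the first statement.

Suppose that $W$ is returned after $17w^4$ failures at level $w$, but $\Phi_E(W)<R-2$. Let $W^i$, $v^i$, and $\ell^i$ be the set, pricing, and function in step (a) of round $i$. We define them also for one further round, with the returned set. Write $\Phi^i=\Phi_E(W^i)$. The sets grow with $i$, so $\Phi^i$ is nondecreasing, and $\sigma_{W^i}(v^i)\le\Phi^i+\varepsilon\le R$.

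Consider a round $i$ that fails at level $w$ and is not the first to do so. By Lemma~\ref{lem:cheap},
\[
v^i(\ell^i)\le\sqrt{2\varepsilon}\le1/(2w).
\]
The set $W^{i+1}$ contains $(2R/w)$-witnesses for $w$ slices of $\ell^i$. So Lemma~\ref{lem:refute} gives $v^{i+1}(\ell^i)>1/w$.

Let $\bar v$ be the pricing that Lemma~\ref{lem:midpoint} provides for $v^i$ and $v^{i+1}$. Since $\sigma_{W^i}(v^{i+1})\le\sigma_{W^{i+1}}(v^{i+1})\le R$, we have $\sigma_{W^i}(\bar v)\le R$. Now $W^i$ contains the witnesses from an \emph{earlier} failure at level $w$. Applying Lemma~\ref{lem:refute} to those gives $N_{W^i,\bar v}(S(\bar v))\ge R/w^2$. Lemma~\ref{lem:midpoint} for $W^i$ and $\ell^i$ therefore shows that
\[
\Phi^i+\frac14\cdot\frac1{4w^2}\cdot\frac R{w^2}\le\frac{\Phi^i+\Phi^{i+1}}2+\varepsilon .
\]
As $w\le R$, we obtain
\[
\Phi^{i+1}-\Phi^i\ge\frac R{8w^4}-2\varepsilon\ge\frac R{16w^4}.
\]
There are $17w^4-1\ge16w^4$ such rounds, so $\Phi_E(W)\ge R$. This is a contradiction.
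\end{proof}

\begin{lemma}\label{lem:calls}
If $\dim P\le d$, then the recursion tree of $\textsc{Search}(P,R)$ has at most $5121^dR^6$ nodes.
\end{lemma}

\begin{proof}
This is clear for $d=0$. A round that reaches level $w$ either fails at a level $w'\le w$ or is the last round. Summing over powers of two, there are at most $1+\sum_{w'\le w}17w'^4\le20w^4$ such rounds. In each of them, fewer than $2w$ slices are open on reaching level $w<R$. So at most $40w^5$ calls are made with budget $2R/w$. By induction, the number of nodes is at most
\[
1+\sum_{w=1,2,4,\dots}40w^5\cdot5121^{d-1}\Bigl(\frac{2R}w\Bigr)^6\le1+5120\cdot5121^{d-1}R^6\le5121^dR^6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convic}]
For each $a\in\{0,\dots,15\}^p$, consider $x\mapsto F(a+16x)$ on the correspondingly rescaled box $P$, and run $\textsc{Search}(P,2^{12p})$. By~\eqref{eq:maxscore}, no $2^{12p}$-witness exists. So Lemma~\ref{lem:correct} shows that every run settles its box, and the best queried point minimizes $F$.

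By Lemma~\ref{lem:calls}, there are $2^{\O(p)}$ calls in total. The budget at most doubles from a call to its children, so all budgets are $2^{\O(p)}$. Hence there are $2^{\O(p)}$ rounds in total, and all sets $W$ have $2^{\O(p)}$ points.

Next we count the cuts in one call. The space $E$ changes at most $p$ times. Fix $E$ and let $d=\dim E$. The lattice $E\cap\Z^p$ has determinant at least $1$, so the volume of $P$ in the coordinates of $E$ is at most $\O(\sqrt p\,\rho)^d$. It is at least $1$ while $P$ is fat, and each cut multiplies it by at most $1-2^{-\O(d)}$. So a call makes $2^{\O(p)}\log\rho$ cuts. This proves the bound on the number of comparisons.

It remains to bound the encoding lengths. Every space $E$ is spanned by integer points of the box. By the Hermite normal form, it has equations and lattice coordinates of encoding length $(p+\log\rho)^{\O(1)}$. The equation $\ell=c$ of a slice is dropped as soon as the equations of its space $E$ are known. By Lemma~\ref{lem:cut}, every cut has encoding length $(p+\log\rho)^{\O(1)}$, regardless of the earlier cuts. Thus each use of Lemmas~\ref{lem:ip}, \ref{lem:cut}, and~\ref{lem:luo}(b) takes $2^{\O(p)}\log^{\O(1)}\rho$ bit operations.
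\end{proof}

\section{Algorithm}

We now insert Theorem~\ref{thm:convic} and Lemma~\ref{lem:period} into Ligthart's framework~\cite{Ligthart}. To evaluate value functions, we use the algorithm of Hunkenschr\"oder, Kouteck\'y, Levin, and Vu, in the form in which it is applied in~\cite{KLL}.

\begin{lemma}[\cite{HKLV}]\label{lem:nfold}
Consider an $n$-fold IP with $N$ variables, each with a range of length at most $U$, and a separable convex objective given by a comparison oracle. Given a feasible solution, an optimal one can be found in time $(2rs\Delta)^{\O(rs(r+s))}N\log N\log U$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $l\le u$. Write $A=[C,\hat A]$, where $C$ consists of the $p$ global columns. Split the variables as $(y,x)$, the bounds as $(l_0,\hat l)$ and $(u_0,\hat u)$, and the objective as $f_0(y)+\hat f(x)$. Let $m=r+sn$. For $\alpha>0$, define
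\[
h(b')=\min\bigl\{\hat f(x)+\alpha\|z\|_1\bigm|\hat Ax+z=b',\ \hat l\le x\le\hat u,\ x\in\Z^{tn},\ z\in\Z^m\bigr\}
\]
and $F(y)=f_0(y)+h(b-Cy)$. We take $\alpha$ larger than every difference between values of $f$ on the bounded region in which the algorithm works. Its value is never needed: to compare two penalized values, we compare $\|z\|_1$ first and break ties with the oracle for $f$.

Let $y$ minimize $F$ over the integer points of $[l_0,u_0]$, and let $(x,z)$ attain $h(b-Cy)$. If $z=0$, then $(y,x)$ is optimal for~\eqref{eq:ip}. Otherwise,~\eqref{eq:ip} is infeasible.

Up to the order of its columns, $[\hat A,I]$ is an $n$-fold matrix, and $h$ is a finite value function of it. Let $M$ be as in Lemma~\ref{lem:period}. For each $a\in\{0,\dots,M-1\}^p$, the vectors $b-C(l_0+a+M\xi)$ with $\xi\in\Z^p$ lie in one translate of $M\Z^m$. So $\xi\mapsto F(l_0+a+M\xi)$ is convex extensible, and hence discrete convic. We minimize it over the box $0\le\xi\le(u_0-l_0-a)/M$ by Theorem~\ref{thm:convic}, and keep the best result over all $a$.

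Put $U=\|u-l\|_\infty$. A comparison of two values of $F$ requires solving the program that defines $h(b')$ for two vectors $b'$. This program has the feasible solution $(\hat l,b'-\hat A\hat l)$, and each coordinate of $z$ has a range of length at most $\Delta tnU$. So Lemma~\ref{lem:nfold} applies with $N=tn+m$. Computing $b'$ takes $\O(pm)$ operations. The total time is
\[
M^p\,2^{\O(p)}\Bigl(\log^{\O(1)}U+\log U\cdot(2rs\Delta)^{\O(rs(r+s))}\,tn\log(tn)\log(\Delta tnU)\Bigr).
\]
Since $M=2^{\O((r+s)\Delta)^{r(s+1)}}$, this is within the claimed bound.
\end{proof}

\subsection{Other implications}\label{sec:other}

The proofs for this subsection are in Appendix~\ref{app}. We first record that the exponent in Theorem~\ref{thm:main} must be linear in $p$. As usual, $o(p)$ is meant with a computable rate.

\begin{proposition}\label{prop:lower}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, feasibility of 4-block IPs cannot be decided in time $2^{o(p)}n^{\O(1)}$, even if $r=s=t=1$, all matrix entries lie in $\{-1,0,1\}$, and $\|u-l\|_\infty\le p$.
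\end{proposition}

When $t$ is a parameter, the global constraints need not affect the cost per global variable at all. To see this, we aggregate variables as in~\cite{Ligthart,KLL}.

\begin{proposition}\label{prop:aggregate}
In Theorem~\ref{thm:main}, let the blocks $B_i$ have arbitrary integer entries, and suppose that at most $\tau$ of them are distinct. Then the IP can be solved in time
\[
2^{\O((t+s)\Delta)^{t(s+1)}\cdot(p+\tau)}\cdot rn\log^{\O(1)}n\cdot\log^{\O(1)}\|u-l\|_\infty .
\]
\end{proposition}

If the entries of the $B_i$ are bounded by $\Delta$, then $\tau\le(2\Delta+1)^{rt}$. For fixed $s,t,\Delta$, the parameter dependence is then $2^{\O(p)}\cdot g(r)$ for a computable function $g$.

The extension of~\cite{KLL} to bounded treedepth improves as well. A matrix has \emph{dual treedepth} at most $d$ if it has a row forest of depth $d$, and \emph{primal treedepth} at most $d$ if its transpose has one.

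\begin{proposition}\label{prop:treedepth}
Consider~\eqref{eq:ip} with an objective as in Theorem~\ref{thm:main} and a matrix $[C,\hat A]$, where $C\in\Z^{m\times p}$ is arbitrary and $\hat A\in\Z^{m\times n}$ has entries of absolute value at most $\Delta$. If $\hat A$ has dual treedepth at most $d$, then the IP can be solved in time
\[
g(d,\Delta)^p\cdot(n+m)\log^{\O(1)}(n+m)\cdot\log^{\O(1)}\|u-l\|_\infty
\]
for a computable function $g$. If $\hat A$ has primal treedepth at most $d$, the same holds with an additional factor $p^p$.
\end{proposition}

We have not removed the factor $p^p$ for primal treedepth. Our optimality claim for Theorem~\ref{thm:main} concerns the dependence on $p$ only, and not the dependence of the base on $r$, $s$, and $\Delta$.

\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take a CNF formula with $p$ variables and $n$ clauses, in which no clause contains a variable twice. Use global variables $y\in\{0,1\}^p$. For a clause $i$ with positive variables $J_i^+$ and negative variables $J_i^-$, add the block
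\[
\sum_{j\in J_i^+}y_j+\sum_{j\in J_i^-}(1-y_j)-x_i=1,\qquad0\le x_i\le p .
\]
Let the global row be zero. This IP is feasible exactly if the formula is satisfiable. Deciding CNF satisfiability in time $2^{o(p)}n^{\O(1)}$ implies $\mathrm{FPT}=\mathrm{W}[1]$~\cite{CHKX}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:aggregate}]
For each distinct block $B$, introduce global variables $y_B\in\Z^t$ and the equations $\sum_{i:B_i=B}x_i=y_B$. Bound $y_B$ by the sums of the bounds on these $x_i$. There are now at most $p+t\tau$ global variables, each with a range of length at most $n\|u-l\|_\infty$.

The original global constraints become $A_0y+\sum_BBy_B=b_0$. We delete them and add $\alpha\|A_0y+\sum_BBy_B-b_0\|_1$ to $f_0$. This term is convex in the global variables, and the proof of Theorem~\ref{thm:main} uses only the convexity of $f_0$. Comparisons again look at the total violation first.

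The remaining matrix on the local variables is block diagonal, with at most $\tau$ blocks. Each of them is an $n$-fold matrix with $t$ global rows and entries bounded by $\Delta$. After appending an identity matrix, Lemma~\ref{lem:forest} applies with depth $t+s$ and $\kappa=(2t\Delta(2s\Delta+1)^s)^t$. This gives the period $M=2^{\O((t+s)\Delta)^{t(s+1)}}$. We evaluate the value function by applying Lemma~\ref{lem:nfold} to each block, and proceed as for Theorem~\ref{thm:main}. The factor $M^{p+t\tau}2^{\O(p+t\tau)}$ is within the claimed bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:treedepth}]
We follow the proof of Theorem~\ref{thm:main}. Appending an identity matrix raises either treedepth by at most one. So the algorithms of~\cite{HKLV} solve the program that defines $h$ in time $g_1(d,\Delta)(n+m)\log(n+m)\log(\Delta n\|u-l\|_\infty)$, for a computable function $g_1$. It remains to provide a period.

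Suppose that $\hat A$ has a row forest of depth $d$. It is also a row forest of $[\hat A,I]$. Every row submatrix of $[\hat A,I]$ has dual treedepth at most $d$, so its Graver elements have $\ell_1$-norm at most $(2\Delta+1)^{2^d-1}$~\cite{KPW}. Lemma~\ref{lem:forest} then gives a period that depends only on $d$ and $\Delta$.

Now suppose that $\hat A$ has primal treedepth at most $d$. By Proposition~7 and Corollary~15 in~\cite{Ligthart}, there is a computable $M_0(d,\Delta)$ such that $h$ is midpoint convex on every translate of $M_0\Z^m$. Lemma~1 in~\cite{KLL} states that a midpoint convex function $\Z^m\to\R$ is convex extensible on the points of $2p\Z^m$ in any linear subspace of dimension at most $p$. Applied to the column space of $C$, it shows that $F$ is convex extensible on every translate of $2pM_0\Z^p$. So we may take $M=2pM_0$, for which $M^p=p^p(2M_0)^p$.
\end{proof}

\end{document}
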